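\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, array}
\usepackage{enumitem}
\setlist[enumerate, 1]{label={\textup{(\roman*)}}}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\hH}{\widehat{\mathcal H}}
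\newcommand{\hO}{\widehat{\mathcal O}_K}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\D}{\mathfrak D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\tx}{{\times}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\quat}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\discrd}{discrd}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

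\title[Perceptive orders and the range of Jacobi's formula]{Perceptive quaternion orders and the exact range of Jacobi's four-square formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E12, 11E25, 11R52, 11R80}
\keywords{Universal quadratic form, quaternion order, representation number, totally real number field}

\begin{document}

\begin{abstract}
Dole\v{z}\'alek extended Hurwitz's proof of the four-square theorems to $111$ quaternion orders, the perceptive suborders of maximal orders of class number $1$. We determine all definite quaternion orders over totally real fields for which both theorems hold, in the sense that the norm form is universal and its representation numbers are multiplicative. There are exactly $164$ of them, over $29$ fields, and one product formula covers them all. The main step is a classification of the perceptive suborders of an arbitrary order, with no hypothesis on the field, on the class number or on maximality.
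\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Lagrange proved that every positive integer $n$ is a sum of four squares, and Jacobi that the number of such representations is $8\sum_{4\nmid d\mid n}d$. Formulas of the same kind were later found by Liouville for other quaternary forms and by G\"otzky \cite{gotzky} for sums of four squares in $\Q(\sqrt5)$. In these formulas the number of representations is a constant times a multiplicative function, and the form is often the reduced norm on an order in a quaternion algebra.

Hurwitz \cite{hurwitz} turned the last observation into a proof. He counted elements of a given norm in a maximal order $\cH$, and moved them into the suborder $\cG$ of interest by means of the finite group $\cH^1$ of elements of norm $1$. Following Dole\v{z}\'alek \cite{dolezalek}, we call $\cG$ \emph{perceptive} in $\cH$ if this is always possible, that is, if
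\[
\cH=\cH^1\cG.
\]
The main theorem of \cite{dolezalek}, obtained by a computer search, says that the definite maximal orders of class number $1$ over totally real fields have $111$ perceptive suborders up to isomorphism. Each of them has a universal norm form, whose representation numbers are given by one of ten formulas. (The class number condition is not repeated in the statement there, but it is the setting of the proof, and it is needed; see Example~\ref{ex:infinite}.) That paper also asks whether several features of its list are coincidences. Finally, it shows that G\"otzky's theorem has a quaternionic proof although the relevant order is not perceptive, and it leaves open how far such arguments can reach.

\bigskip

Our aim is to find every order for which the conclusion of that theorem holds, and every perceptive pair of orders. For an order $\cG$ in a definite quaternion algebra over a totally real field $K$ and a totally positive $\alpha\in\OK$, put
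\[
r_{\cG}(\alpha):=\#\{\bx\in\cG\mid\nrd(\bx)=\alpha\},\qquad \sigma(\alpha):=\sum_{\mathfrak d\mid\alpha\OK}\Nm(\mathfrak d),
\]
the sum being over ideals. We call $\cG$ a \emph{Jacobi order} if its norm form is universal and $r_\cG$ is \emph{multiplicative}, meaning that $r_\cG(\alpha\beta)r_\cG(1)=r_\cG(\alpha)r_\cG(\beta)$ for comaximal $\alpha$, $\beta$. The $111$ orders above are Jacobi orders.

In Section~\ref{sec:perceptive} we split perceptivity into a local condition and the transitivity of a finite group action, and we analyse both. In Section~\ref{sec:counting} we count representations and show that a Jacobi order is either perceptive in a maximal order, or differs from such an order at one dyadic prime in the way G\"otzky's order does. Section~\ref{sec:list} contains the enumeration. The main results are as follows.

\begin{thmA}
Up to isomorphism, there are exactly $164$ Jacobi orders, and they are defined over $29$ fields. Of these orders, $146$ are perceptive in some maximal order and $18$ are not. Each of them satisfies
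\[
r_\cG(\alpha)=\#\cG^1\cdot\prod_\p\nu_{\cG_\p}(v_\p(\alpha))
\]
for all totally positive $\alpha\in\OK$, with the explicit factors of Proposition~\ref{prp:factors}. Any other order $\cG$ with a universal norm form has $r_\cG(\alpha)<\#\cG^1\cdot\sigma(\alpha)$ for every totally positive non-unit $\alpha$ coprime to its discriminant.
\end{thmA}

\begin{thmB}
Let $\cH$ be any order in a definite quaternion algebra over any totally real field. Then $\cH$ has a perceptive suborder of index $\n\neq\OK$ if and only if the group $\cH^1/\{\pm1\}$ and the ideal $\n$ appear in Table~\ref{tab:perceptive}. The suborders themselves are described in Theorem~\ref{thm:perceptive}.
\end{thmB}

The proof of Theorem~B uses no machine computation. Along the way we show that the coincidences noticed in \cite{dolezalek} are consequences of perceptivity (Corollary~\ref{cor:coincidences}). The count in Theorem~A also relies on two enumerations of maximal orders, due to Kirschmer and Lorch \cite{KL} and to Kirschmer \cite{kirschmer}, and on standard numerical invariants of the $29$ fields.

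Several ingredients have a history of their own. The product formula is an instance of the classical local-global counting of Siegel and Eichler. Brzezinski \cite{brz98} counted locally principal ideals in a large class of orders and applied this to norm forms of orders of class number $1$. The link between factorization of quaternions and the Hermite property, which lies behind Proposition~\ref{prp:global}, goes back to Estes and Nipp \cite{EN}. All Jacobi orders are Hermite, so they occur among the $375$ Hermite orders found by Smertnig and Voight \cite{SV}; we do not use that list. The commutative counterparts of perceptive suborders are known as associated orders, and Lemma~\ref{lem:localglobal} parallels their relation to locally associated orders, see \cite{CM}.

\section{Preliminaries}

In this section we fix notation and collect the facts needed later. General references are \cite{vigneras} and \cite{voight}.

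\subsection{Orders, unit groups}\label{sub:groups}

Throughout, $K$ is a totally real field of degree $d$, and $\OK^+$ is the set of its totally positive integers. Further, $\cA$ is a totally definite quaternion algebra over $K$ of discriminant $\D$. Orders are $\OK$-orders in $\cA$, and they need not be free modules. Indices of suborders are ideals of $\OK$. As in \cite{dolezalek}, we take one field from each isomorphism class and count orders up to $\OK$-linear isomorphism, which is conjugacy in $\cA$. For a set $X$ of quaternions, $X^1$ denotes the subset of elements of reduced norm $1$.

For an order $\cH$, the group $\Gamma=\Gamma(\cH):=\cH^1/\{\pm1\}$ is a finite subgroup of $\mathrm{SO}(3)$. So it is cyclic $C_N$, dihedral $D_N$ of order $2N\geq4$, or one of $A_4$, $S_4$, $A_5$. An element of order $N$ lifts to one of order $2N$ in $\cH^1$, whence $\zeta_{2N}+\zeta_{2N}^{-1}\in K$. In particular, involutions lift to square roots of $-1$, the group $S_4$ requires $\sqrt2\in K$, and $A_5$ requires $\sqrt5\in K$.

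If $\Gamma\supseteq D_N$, then $\cA=K(\zeta_{2N})\oplus K(\zeta_{2N})\bj$ with $\bj^2=-1$. If $\Gamma\supseteq A_4$, we may identify $\cA$ with $\quat{-1,-1}K$ so that $\cH^1$ contains
\[
Q_8:=\{\pm1,\pm\bi,\pm\bj,\pm\bk\}\qquad\text{and}\qquad\bw:=\tfrac12(1+\bi+\bj+\bk).
\]
For $\Gamma=S_4$ it then also contains $(1+\bi)/\sqrt2$. Conjugation by $\bw$ permutes $\bi$, $\bj$, $\bk$ cyclically.

\subsection{Completions, local orders}

When a prime of $K$ is fixed, we write $F$ for the completion, $R$ for its valuation ring, $\pi$ for a uniformizer and $v$ for the valuation. The residue field $k$ has $q$ elements and characteristic $p$, and $k_2$ is its quadratic extension. We put
\[
e:=v(p),\qquad \psi_n:=q^{n-1}(q+1).
\]
Local orders are denoted by $G$, $H$, $M$.

Let $J$ be the Jacobson radical of a local order $H$. Then $H/J$ is one of $\Mat_2(k)$, $k\times k$, $k_2$, $k$. In the first two cases $H$ is isomorphic to
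\[
E_n:=\begin{pmatrix}R&R\\\pi^nR&R\end{pmatrix},
\]
with $n=0$ and $n\geq1$ respectively; see \cite{brz83} or \cite[Chapters 23, 24]{voight}.

Suppose that $H$ contains the valuation ring $S$ of the unramified quadratic extension of $F$, as it does when $H/J=k_2$. The trace form on $S$ is unimodular, so $S$ splits off orthogonally and
\begin{equation}\label{eq:S}
H=S\oplus S\bh,\qquad \bh\bs=\overline\bs\bh\quad(\bs\in S),\qquad \bh^2\in\pi^mR^\times,
\end{equation}
where $m=v(\discrd H)$. For $m=0$ this is $\Mat_2(R)$. For $m\geq1$ we have $J=\pi S\oplus S\bh$, and $m=1$ gives the maximal order of the division algebra.

Now let $M$ be either that maximal order or a copy of $E_1$. Its radical is a principal ideal $\bp M=M\bp$ with $v(\nrd\bp)=1$. For any such generator $\bp$, put
\[
B_n(\bp):=R[\bp]+\bp^nM.
\]
These orders are familiar from \cite{brz83,HPS}. The index of $B_n(\bp)$ in $M$ is $\pi^nR$. For $n\geq1$ the ring $B_n(\bp)$ is local with residue field $k$, so
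\begin{equation}\label{eq:unitindex}
[M^\times:B_n(\bp)^\times]=\begin{cases}q^{n-1}(q+1)&\text{in the division algebra,}\\ q^{n-1}(q-1)&\text{in $\Mat_2(F)$.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:primenorm}
If a local order $G$ contains an element $\bp$ with $v(\nrd\bp)=1$, then $G\simeq E_n$ or $G=B_n(\bp)$ for some $n\geq0$ and some $M$ as above.
\end{lemma}
\begin{proof}
If $\trd\bp$ is a unit, then $R[\bp]\simeq R\times R$ by Hensel's lemma. So $G$ has a non-trivial idempotent, and the Peirce decomposition gives $G\simeq E_n$.

Otherwise $\bp$ satisfies an Eisenstein equation, and $T:=R[\bp]$ is a discrete valuation ring with uniformizer $\bp$. Let $H\supseteq G$ be a maximal order. The left $T$-module $H/T$ is free of rank one. Hence the left $T$-modules of finite index between $T$ and $H$ form a chain with successive quotients $k$, and $G$ is one of them. In the division algebra we are done, with $M=H$. If $H=\Mat_2(R)$, then $\bp$ is nilpotent and non-zero modulo $\pi$. The stabilizer $M\simeq E_1$ of its kernel has radical $\bp M$. It is the member of the chain that follows $H$, and the later members are the $B_n(\bp)$.
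\end{proof}

The \emph{depth} of a non-scalar $\bu\in\Mat_2(R)$ is the largest $c$ with $\bu\in R+\pi^c\Mat_2(R)$.

\begin{lemma}\label{lem:fixed}
Let $\bu\in\mathrm{GL}_2(R)$ have depth $c$ and characteristic polynomial $f$. Then $\bu$ acts trivially on $\PP^1(R/\pi^nR)$ if and only if $n\leq c$. For $n>c$, it has a fixed point there if and only if $f$ has a root modulo $\pi^{n+c}$.
\end{lemma}
\begin{proof}
Write $\bu=a+\pi^c\by$ with $\by$ non-scalar modulo $\pi$. A primitive vector $\xi$ spans a fixed point exactly when $\pi^c\det(\xi,\by\xi)\equiv0\pmod{\pi^n}$. In a suitable basis, $\by$ is the companion matrix of its characteristic polynomial $g$, so the binary form $\det(\xi,\by\xi)$ is equivalent to the homogenization of $g$. This form represents $1$, which gives the first claim. For $n>c$, it has a primitive zero modulo $\pi^{n-c}$ if and only if $g$ has a root modulo $\pi^{n-c}$. Finally, $f(a+\pi^cx)=\pi^{2c}g(x)$ for $x\in F$, and $g(x)\in R$ only for $x\in R$.
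\end{proof}

\subsection{Class numbers, masses, spinor genera}

A hat denotes the finite adelization. We use the norm theorem, by which $\nrd(\cA^\times)$ consists of all totally positive elements. We also use strong approximation, by which $\cA^1\cA_\p^1$ is dense in $\hA^1$ for every $\p\nmid\D$. The \emph{class number} of $\cG$ is the cardinality of $\cA^\times\backslash\hA^\times/\hG^\times$; it is at least $\#\Cl^+K$. More important for us is
\[
h^1(\cG):=\#\bigl(\cA^1\backslash\hA^1/\hG^1\bigr).
\]

\begin{lemma}\label{lem:h1}
If $\#\Cl^+K=1$ and $\nrd(\hG^\times)=\hO^\times$, then $\cG$ has class number $1$ if and only if $h^1(\cG)=1$.
\end{lemma}
\begin{proof}
Taking norms shows that $\hA^\times=\cA^\times\hA^1\hG^\times$, which gives the ``if'' part. Conversely, write $\bg\in\hA^1$ as $\ba\bu$ with $\ba\in\cA^\times$, $\bu\in\hG^\times$. Then $\nrd\ba$ is a totally positive unit, hence a square $\varepsilon^2$, and $\bg=(\varepsilon^{-1}\ba)(\varepsilon\bu)\in\cA^1\hG^1$.
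\end{proof}

Define $w=w(\cA)$ by
\[
w^{-1}:=2^{1-d}\,|\zeta_K(-1)|\prod_{\p\mid\D}(\Nm(\p)-1).
\]
Let $\cH$ be maximal. The mass formula for the norm one group (see \cite[Chapter V]{vigneras} or \cite{XY}) states that $w^{-1}$ is the sum of $1/\#\Gamma(\cA\cap\bg\hH\bg^{-1})$ over $\bg\in\cA^1\backslash\hA^1/\hH^1$. Therefore
\begin{equation}\label{eq:mass}
\#\Gamma(\cH)\geq w,\qquad\text{with equality if and only if }h^1(\cH)=1.
\end{equation}

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \textup{(Kirschmer--Lorch \cite{KL}; see also \cite{KV}.)} There are $154$ definite orders of class number $1$, and $49$ of them are maximal.
\item \textup{(Kirschmer \cite[\S9]{kirschmer}.)} Exactly $69$ definite quaternion algebras, over $29$ different fields, contain a maximal order with $h^1=1$.
\end{enumerate}
\end{thm}
Part (ii) is stated in \cite{kirschmer} for hermitian lattices of rank one and class number one. The translation is explained in the introduction of \cite{XY}.

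The maximal orders $\cA\cap\bg\hH\bg^{-1}$, $\bg\in\hA^\times$, fall into \emph{spinor genera} according to the class of $\nrd\bg$ in
\[
\Sigma:=\Cl^+K/\langle\text{squares, primes dividing }\D\rangle.
\]
The number $h^1$ is constant on a spinor genus, and a spinor genus with $h^1=1$ is a single conjugacy class. We need the following case of the selectivity phenomenon of Chinburg and Friedman \cite{CF}.

\begin{lemma}\label{lem:selective}
Let $\D=\OK$ and let $\ell$ be a rational prime. Suppose that $L:=K(\zeta_{2\ell})$ is quadratic over $K$, that it is unramified at all finite primes, and that the primes above $\ell$ split in it. Then the spinor genera containing an order with $\ell\mid\#\Gamma$ form one coset of the kernel of the Artin map $\Sigma\to\mathrm{Gal}(L/K)$.
\end{lemma}
\begin{proof}
Fix $\bu\in\cA^1$ of order $2\ell$. By the Skolem--Noether theorem, we are asking for the spinor genera of the maximal orders containing $\bu$. At a prime $\p$, the local maximal orders containing $\bu$ form a subtree of the Bruhat--Tits tree. It has more than one vertex exactly when the characteristic polynomial of $\bu$ has a root modulo $\p$, and under our hypotheses this means that $\p$ splits in $L$. So we obtain a coset of the subgroup generated by the split primes. That subgroup is the kernel, because every class contains a prime.
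\end{proof}

\section{Perceptive suborders of an arbitrary order}\label{sec:perceptive}

In this section we prove Theorem~B. No assumption is made on $K$ or on $\cH$.

\subsection{Local conditions for perceptivity}

\begin{lemma}\label{lem:localglobal}
A suborder $\cG\subseteq\cH$ is perceptive if and only if $\cH_\p=\cH_\p^\times\cG_\p$ for all $\p$ and $\Gamma(\cH)$ acts transitively on $\hH^\times/\hG^\times=\prod_\p\cH_\p^\times/\cG_\p^\times$.
\end{lemma}
\begin{proof}
Since $\cH^1$ is finite, $\cH=\cH^1\cG$ is equivalent to $\hH=\cH^1\hG$: take closures in one direction and intersect with $\cA$ in the other. An element of an order is a unit exactly when its norm is a unit. So $\hH=\cH^1\hG$ implies both $\hH=\hH^\times\hG$ and $\hH^\times=\cH^1\hG^\times$. The converse is clear.
\end{proof}

\begin{prop}\label{prp:local}
Let $G\subsetneq H$ be local orders of index $\pi^nR$. Then $H=H^\times G$ if and only if one of the following holds:
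\begin{enumerate}[label={\textup{(\alph*)}}]
\item $H=\Mat_2(R)$ and $G=E_n$ in a suitable basis;
\item $H$ is the maximal order of the division algebra and $G=B_n(\bp)$ for some $\bp$;
\item $H$ is as in \eqref{eq:S} with $m\geq2$, $G\subseteq R+J$, and $(R+J)/G$ is a cyclic $R$-module.
\end{enumerate}
In each case, the orders between $G$ and $H$ form a chain $G=G_n\subset\dots\subset G_0=H$, and for $r\geq1$ the order $G_r$ has index $\pi^rR$ and satisfies $[H^\times:G_r^\times]=\psi_r$.
\end{prop}
\begin{proof}
Assume $H=H^\times G$. We go through the possibilities for $H/J$.

Let $H=\Mat_2(R)$. The image $\overline G$ of $G$ in $\Mat_2(k)$ is a proper subalgebra. For each of the $q+1\geq3$ lines in $k^2$, it contains a matrix having that line as its kernel. On a subalgebra of dimension at most two, the determinant vanishes on at most two lines. So $\dim\overline G=3$, and $\overline G$ is the stabilizer of a line. After lifting an idempotent and changing the basis, $G$ contains the diagonal matrices and $\overline G$ is upper triangular. This gives (a).

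Let $H=E_m$ with $m\geq1$. As $G$ contains a unit multiple of $\smat{1&0\\0&0}$, it maps onto $H/J=k\times k$. After lifting an idempotent and conjugating by $H^\times$, it contains the diagonal matrices. It also contains left unit multiples of $\smat{0&1\\0&0}$ and $\smat{0&0\\\pi^m&0}$. The diagonal entries of a unit of $H$ are units, so $G$ contains these two matrices themselves. Hence $G=H$, a contradiction.

Let $H/J=k$. Then $H^\times=R^\times(1+J)$, so $J=(G\cap J)+J^2$. It follows that $J^r\subseteq G+J^{r+1}$ for all $r\geq0$, and again $G=H$.

Let $H/J=k_2$. If $m=1$, then $G$ contains a unit multiple of $\bh$, and Lemma~\ref{lem:primenorm} gives (b). If $m\geq2$, then $J^2=\pi J$, and $V:=J/\pi J$ is a plane over $k_2$. The image $W$ of $G\cap J$ meets each of its $q^2+1$ lines non-trivially, so $\dim_kW\geq3$. If $G$ mapped onto $k_2$, then $W$ would be a $k_2$-subspace, giving $W=V$ and $G=H$ by Nakayama's lemma. Thus $G\subseteq R+J$, and $(R+J)/G\simeq J/(G\cap J)$ is cyclic because $\dim_kV/W\leq1$.

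Conversely, in (a) every matrix can be made upper triangular by row operations, and in (b) every non-zero element of $H$ lies in some $H^\times\bp^s$. In (c) we only need to consider $\bx\in J$. The map $\bs\mapsto\bs\bx$ from $S\simeq R^2$ to the cyclic module $J/(G\cap J)$ kills some primitive vector, and primitive vectors are units of $S$.

The intermediate orders form a chain in (a) because $H/G$ is cyclic, and in (b) by Lemma~\ref{lem:primenorm}. In (c), every intermediate order other than $H$ is again of type (c), so it is one of $G_r=G+\pi^{r-1}(R+J)$. In (a) we have $H^\times/G_r^\times=\PP^1(R/\pi^rR)$, which has $\psi_r$ points. In (b) and (c) the unit index is $q^r(1-q^{-2})/(1-q^{-1})=\psi_r$.
\end{proof}

This already answers the questions raised at the end of \cite[Section 3]{dolezalek}.

\begin{cor}\label{cor:coincidences}
Let $\cG$ be perceptive in $\cH$.
\begin{enumerate}
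\item If the index is a prime power, the intermediate orders form a chain.
\item If $\cH$ has class number $1$, then so has $\cG$.
\item If $\cH$ is maximal of class number $1$, then for every intermediate order $\cM$ the conductor $\{\bx\mid\cM\bx\subseteq\cG\}$ is a principal left ideal of $\cM$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is contained in the proposition, and (ii) follows from $\hH^\times=\cH^1\hG^\times$. By (ii), $\cM$ has class number $1$, so for (iii) it suffices that the conductor of $G_r$ into $G_n$ be principal. In case (a), it consists of the matrices in $E_n$ with upper left entry in $\pi^{n-r}R$, so it equals $E_r\smat{\pi^{n-r}&0\\0&1}$. In case (b), the largest power of $J$ inside $G_n$ is $J^n$, so the conductor is $G_n\cap J^{n-r}=G_r\bp^{n-r}$.
\end{proof}

\subsection{The classification}

Extending the terminology of \cite{dolezalek}, we say that a prime is \emph{of the kind $\q$} if the completion $H$ of $\cH$ at it is $\Mat_2(R)$, and \emph{of the kind $\p$} if $H/J=k_2$. The symbols $\q_q$ and $\p_q$ stand for any prime of the respective kind with norm $q$.

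\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
$\Gamma$&index $\n$&conditions\\\hline
$C_N$&$\q_q$, $\p_q$&$q$ even, $N=(q+1)2^a$\\\hline
$D_N$&$\q_q$&$q\not\equiv1\pmod4$, $2N=(q+1)p^a$\\
&$\q_p^2$&$p\equiv3\pmod4$, $2N=(p+1)p^a$, $a\geq1$, $e=p^{a-1}(p-1)$\\
&$\q_2^2$&$N=3$, $e=1$\\
&$\q_2\q_3$&$N=6$\\
&$\q_8\q_3$&$N=18$\\\hline
$A_4$&$\q_2$, $\q_3$, $\q_5$, $\q_{11}$, $\p_2$, $\q_2\q_3$, $\p_2\q_3$&\\
&$\q_3^2$&$e=1$\\
&$\q_2^2$&$e=2$\\
&$\q_2^3$&$e=2$, $-1$ is not a square modulo $\q_2^4$\\
&$\p_2^2$&$m=e$\\
&$\p_2^3$&$m=e\leq2$\\\hline
$S_4$&$\q_2$, $\q_7$, $\q_{23}$, $\q_2\q_7$&\\
&$\q_2^2$, $\q_2^3$, $\q_2^4$&$e=2$\\\hline
$A_5$&$\q_4$, $\q_5$, $\q_9$, $\q_{11}$, $\q_{19}$, $\q_{29}$, $\q_{59}$&\\
&$\q_4\q_5$, $\q_4\q_{11}$&\\
&$\q_4^2$&$e=1$\\
&$\q_5^2$&$e=2$
\end{tabular}
\medskip
\caption{Indices of proper perceptive suborders. Here $a\geq0$ is an integer. For the prime in question, $p$ is its residue characteristic, $e$ its ramification index over $\Q$, and $m$ its exponent in $\discrd\cH$.}\label{tab:perceptive}
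\end{table}

\begin{thm}\label{thm:perceptive}
An order $\cH$ has a perceptive suborder of index $\n\neq\OK$ if and only if $(\Gamma(\cH),\n)$ appears in Table~\ref{tab:perceptive}. In that case, the perceptive suborders of index $\n$ are all the suborders of this index that are as in Proposition~\ref{prp:local} at the primes dividing $\n$, with two exceptions:
\begin{itemize}
\item for $\n=\p_2^2$, one must discard those that contain all of $\bi$, $\bj$, $\bk$;
\item for $\n=\p_2^3$, one must discard those that contain any of $\bi$, $\bj$, $\bk$.
\end{itemize}
If $\cH$ is maximal, its perceptive suborders of a given index are conjugate under $\cH^1$.
\end{thm}

The proof occupies the rest of this section.

\begin{convention}
We put $U:=\cH^1$. For a prime of either kind and a chain $(G_n)$ as in Proposition~\ref{prp:local}, we put $X_n:=H^\times/G_n^\times$, a set of $\psi_n$ elements.
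\end{convention}

By Lemma~\ref{lem:localglobal}, we have to decide when $\Gamma$ is transitive on a product of sets $X_n$ belonging to distinct primes. Transitivity on $X_n$ implies transitivity on $X_{n-1}$. Transitivity on two sets of coprime sizes implies transitivity on their product. Since $1+J$ is a pro-$p$ group, the kernel of $U\to(H/J)^\times$ is a $p$-group. Units lying in $R+\pi^nH$ act trivially on $X_n$.

For the kind $\q$, the set $X_n=\PP^1(R/\pi^nR)$ does not depend on the chain, and its points parametrize the possible orders $G_n$. For the kind $\p$, we always have $G_1=R+J$ and $X_1=k_2^\times/k^\times$. So outside the two exceptional rows, the last two assertions of the theorem will follow as soon as the table is established.

\begin{lemma}\label{lem:inert}
For a prime of the kind $\p$, the group $\Gamma$ is transitive on $X_1$ if and only if either $p=2$ and $\Gamma$ is cyclic of order $(q+1)2^a$, or $q=2$ and $\Gamma=A_4$.
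\end{lemma}
\begin{proof}
The group $U$ acts through the norm one subgroup of $k_2^\times$, which is cyclic of order $q+1$. That subgroup maps onto $k_2^\times/k^\times$ only for even $q$, and then it does so bijectively. So transitivity means that $p=2$ and that $U$ has a normal $2$-subgroup with quotient $C_{q+1}$ mapping isomorphically onto $X_1$. This leaves only the groups listed. For these, a subgroup of order $q+1$ injects into $k_2^\times$ and is therefore transitive.
\end{proof}

\subsection{Cyclic and dihedral groups}\label{sub:dihedral}

Let $\Gamma=C_N$ or $D_N$, and write $\#\Gamma=p^ab$ with $p\nmid b$. Let $C\subseteq U$ be cyclic of order $2N$, and decompose $C=C'\times C''$, where $C''$ is the $p$-part.

\emph{The first power.} By Lemma~\ref{lem:inert}, we may take the prime to be of the kind $\q$. We claim that $\Gamma$ is transitive on $X_1$ if and only if $b=q+1$ and, in case $p$ is odd, $\Gamma$ is dihedral and $q\equiv3\pmod4$.

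Suppose that $\Gamma$ is transitive, so that $q+1\mid b$. The cyclic group $C'$ embeds in $\SL_2(k)$, so $\#C'\leq q+1$. But $\#C'=2b$ if $p$ is odd and $\Gamma$ is cyclic, and $\#C'=b$ otherwise. So the former case is impossible, and $b=q+1$. The normal $p$-subgroup $C''$ fixes a point of $X_1$, hence all points. For odd $p$ it is thus the whole stabilizer in $\Gamma$ of each point. Involutions then have no fixed points, which means that $-1$ is not a square in $k$.

Conversely, under these conditions a subgroup of $\Gamma$ of order $q+1$ acts freely. Indeed, its non-trivial elements lift to non-central elements of order dividing $q+1$, and these have no eigenvalue in $k$.

\emph{Higher powers.} Let the prime be of either kind, and let $\Gamma$ be transitive on $X_1$. Then $\#C'=q+1$, so $S:=R[C']$ is unramified quadratic. It contains $C$, and \eqref{eq:S} applies. An element $\bz\in C$ lies in $R+\pi^cH$ if and only if $c\leq v(\bz-\overline\bz)=v(\bz^2-1)$.

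Let $p=2$. Each $\bz\in C''$ is congruent to both $1$ and $-1$ modulo $\pi S$, so
\begin{equation}\label{eq:deep}
C''\subseteq R+\pi^2H.
\end{equation}
Thus $U$ acts on the $q(q+1)$ points of $X_2$ through $U/C''$, whose order is $q+1$ or $2(q+1)$. Transitivity forces $\Gamma$ to be dihedral, so that the prime is of the kind $\q$, and it forces $q=2$. In that situation it is equivalent to $U/C''\simeq D_3$ acting freely.

Elements of order $3$ already act freely on $X_1$. An element of $U\setminus C$ has square $-1$, and it has depth $0$ because it inverts $C'$. By Lemma~\ref{lem:fixed}, it has no fixed point on $X_2$ if and only if $x^2+1$ has no root modulo $\pi^2$, that is, $e=1$. Then $F=\Q_2$ does not contain $\sqrt3$, so $N=3$, and $X_3$ is larger than $\Gamma$.

Let $p$ be odd. Then $\Gamma$ is transitive on $X_n$ if and only if $C''$ is transitive on some fibre of $X_n\to X_1$, and the fibres have $q^{n-1}$ points. For $n\geq2$ this needs $a\geq1$. A generator $\bz$ of $C''$ has depth $c=e/(p^{a-1}(p-1))$, and $\bz^p$ is either $1$ or of depth $pc\geq3$. So the orbits of $C''$ on $X_2$ and on $X_3$ have at most $p$ points. Hence transitivity with $n\geq2$ holds exactly when $n=2$, $q=p$ and $c=1$.

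\emph{Several primes.} Suppose that $\Gamma$ is transitive on the product of the sets $X_1$ of two primes, with norms $q$, $q'$ and characteristics $p$, $p'$. Then $(q+1)(q'+1)$ divides $\#\Gamma=(q+1)p^a$. So $q'+1$ is a power of $p$, and likewise $q+1$ is a power of $p'$. By parity we may assume that $p=2$ and $p'$ is odd. Then $\Gamma$ is dihedral and $q'\equiv3\pmod4$, so $q'$ is an odd power of $p'\equiv3\pmod4$.

If $q>2$, then $q+1\equiv1\pmod 4$ is an even power of $p'$, say $y^2$, and $(y-1)(y+1)=q$ gives $y=3$. So $q\in\{2,8\}$ and $p'=3$. Now $q'+1\equiv4\pmod8$, so $q'=3$. Comparing the two expressions for $\#\Gamma$ yields $\#\Gamma=4(q+1)$, that is, $N=6$ or $N=18$. In both cases the two sizes are coprime, so the action is transitive. It is also regular, so no multiple of these indices can occur. This completes the rows of $C_N$ and $D_N$.

\subsection{The groups $A_4$, $S_4$, $A_5$}\label{sub:exceptional}

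\emph{The first power.} Again let the prime be of the kind $\q$. We need $q+1\mid\#\Gamma$. Moreover, $k$ contains a root of $x^2-2$ if $\Gamma=S_4$, and a root of $x^2-x-1$ if $\Gamma=A_5$. This leaves
\[
q\in\{2,3,5,11\},\qquad q\in\{2,7,23\},\qquad q\in\{4,5,9,11,19,29,59\}
\]
for $A_4$, $S_4$, $A_5$ respectively.

All these actions are transitive. For $q=2$, an element of order $3$ suffices. For the other values, $\Gamma$ has no non-trivial normal $p$-subgroup, so it embeds in $\PSL_2(k)$. There a point stabilizer has order $q(q-1)/\gcd(2,q-1)$. The greatest common divisor of this number and $\#\Gamma$ is $\#\Gamma/(q+1)$, except for $q=9$, where it is $12$. In that case a stabilizer has a cyclic Sylow $2$-subgroup, so in $A_5$ its order divides $6$. Thus every orbit has $q+1$ points.

\emph{Several primes.} The condition $(q+1)(q'+1)\mid\#\Gamma$ leaves $\{q,q'\}=\{2,3\}$ for $A_4$, where the dyadic prime may be of either kind. It leaves $\{2,7\}$ for $S_4$, and $\{4,5\}$, $\{4,11\}$, $\{5,9\}$ for $A_5$. For $\{5,9\}$ the action would be regular, but an involution has fixed points on both projective lines. In the other cases the sizes are coprime and the action is transitive. No proper multiple of these indices is compatible with the order of $\Gamma$.

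For higher powers of a single prime, the condition $\psi_n\mid\#\Gamma$ leaves $q=2$ with $n\leq3$ for $A_4$ and $n\leq4$ for $S_4$. It also leaves $n=2$ with $(\Gamma,q)=(A_4,3)$, $(A_5,4)$, $(A_5,5)$.

\emph{Squares with $q=3,4,5$.} A Sylow $p$-subgroup of $\Gamma$ has order $q$, and every orbit on $X_2$ has size divisible by $q+1$. So $\Gamma$ is transitive on $X_2$ if and only if its elements of order $p$ have no fixed point there. Such an element has a lift of depth $0$ with characteristic polynomial $(x-1)^2+\tau x$, where $\tau=3$, $2$, $\frac{5\pm\sqrt5}2$ respectively. This polynomial has no root modulo $\pi^2$ exactly when $v(\tau)=1$. By Lemma~\ref{lem:fixed}, the conditions are $e=1$, $e=1$ and $e=2$.

\smallskip
From now on let $q=2$. We apply \eqref{eq:S} with $S=R[\bw]$. The element $\bi-\bj$ is orthogonal to $S$ and has norm $2$, so we may take $\bi-\bj=\pi^t\bh$, where $e=m+2t$. Further, $\bi=\frac13(2\bw-1)+\frac13(2\bi-\bj-\bk)$, and the last summand is orthogonal to $S$ and has norm $\frac23$. Together with conjugation by $\bw$, this gives
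\begin{equation}\label{eq:ijk}
\bi,\bj,\bk\in R+2S+\pi^tS^\times\bh,\qquad e=m+2t.
\end{equation}

\emph{Powers of $\q_2$.} Here $m=0$, so $e=2t$, and $\bi$, $\bj$, $\bk$ have depth $t$. If $\Gamma=S_4$, then $U/Q_8\simeq D_3$ acts faithfully on $X_1$, so the remaining involutions of $\Gamma$ have lifts of depth $0$.

If $t\geq2$, then $Q_8$ acts trivially on the six points of $X_2$. Transitivity would require $\Gamma=S_4$ with $U/Q_8$ acting freely. This fails by Lemma~\ref{lem:fixed}, since $1$ is a root of $x^2+1$ modulo $\pi^2$.

Let $t=1$, that is, $e=2$. Then $\bi$ acts trivially on $X_1$ but not on $X_2$, so $\Gamma$ is transitive on $X_2$. The group $A_4$ is transitive on the twelve points of $X_3$ if and only if $\bi$ has no fixed point there. By Lemma~\ref{lem:fixed}, this means that $-1$ is not a square modulo $\pi^4$. For $\Gamma=S_4$ we have $F=\Q_2(\sqrt2)$, where the unit squares modulo $4$ are $1$ and $3+2\sqrt2$. So no involution has a fixed point on $X_4$, and $S_4$ acts regularly on these $24$ points.

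\emph{Powers of $\p_2$.} Here $\Gamma=A_4$ and $U\cap G_1=Q_8$. So $\Gamma$ is transitive on $X_2$ if and only if $Q_8\not\subseteq G_2$, and on $X_3$ if and only if $\bi,\bj,\bk\notin G_3$. These are the two exceptions in the theorem. It remains to see when such orders exist.

If $t\geq1$, then \eqref{eq:ijk} gives $Q_8\subseteq R+\pi J\subseteq G_2$. So we need $t=0$, that is, $m=e$. Comparing discriminants, we then see that $H$ has the basis $1,\bi,\bj,\bw$, and so $G_1$ has the basis $1,\bi,\bj,\pi\bw$. The order $R[\bi]+\pi H$ is a possible $G_2$ and does not contain $\bj$. This proves the row of $\p_2^2$.

Let $m=e=1$. Modulo $J^2$ there are three generators of $J$, namely $1+\bi$, $1+\bj$, $1+\bk$. So there are three orders $G_2$, and they are conjugate under $\bw$. Modulo $J^3$ there are twelve generators, and $B_3(\bp)$ contains exactly two of them, $\bp$ and $\bp+2$. Of the six orders $G_3$, three contain $\bi$, $\bj$ or $\bk$. The other three are the conjugates of $B_3(\bi+\bk)=R+2R\bi+2R\bj+R(\bi+\bk)$, which contains none of them. This also completes the proof of the conjugacy statement.

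Let $m=e\geq2$. An order $G_3$ is the kernel of a surjection $\lambda:G_1\to R/\pi^2R$ with $\lambda(1)=0$. Suppose that it avoids $\bi$, $\bj$, $\bk$. Then $G_2\cap Q_8$ has order $4$, so after conjugating and rescaling we have $\lambda(\bi)=\pi$ and $\lambda(\bj)=1$. Put $c:=\lambda(\pi\bw)$, so that $\lambda(\bk)=\frac2\pi c-\pi-1$. The kernel of any such $\lambda$ is
\[
R+R\bx+R\by+\pi^2G_1,\qquad\text{where }\bx:=\bi-\pi\bj,\quad\by:=\pi\bw-c\bj.
\]
Since $\bx^2$, $\by^2$ and $\bx\by+\by\bx$ lie in $R+R\bx+R\by$, this kernel is a ring if and only if $\lambda(\bx\by)=0$. From $\bi\bw=\bw-1-\bj$ and $\bj\bw=\bw-1-\bk$ we get
\[
\bx\by=\pi(\bw-1-\bj)-c\bk-\pi^2(\bw-1-\bk)-c\pi.
\]
As $2=0$ in $R/\pi^2R$, it follows that $\lambda(\bx\by)=\pi+\frac2\pi c^2$. This vanishes exactly when $e=2$ and $c$ is a unit, and then $\lambda(\bk)\neq0$ as required. This proves the row of $\p_2^3$, and with it Theorem~\ref{thm:perceptive} and Theorem~B.\qed

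\begin{example}\label{ex:infinite}
Let $p\equiv3\pmod4$ be a prime, let $\zeta$ be a root of unity of order $2N=p(p+1)$, and let $K=\Q(\zeta+\zeta^{-1})$. The extension $\Q(\zeta)/K$ is unramified at all finite primes. So $\cH=\Z[\zeta]\oplus\Z[\zeta]\bj$ with $\bj^2=-1$ is a maximal order of discriminant $\OK$, and $\Gamma=D_N$. The primes of $K$ above $p$ have norm $p$ and $e=p-1$. Hence $\cH$ has a perceptive suborder of index $\q_p^2$. Thus the indices of perceptive suborders of maximal orders are unbounded.
\end{example}

\section{Counting representations}\label{sec:counting}

In this section we determine the structure of Jacobi orders and their representation numbers.

\subsection{Multiplicativity and the norm one class number}

For $\alpha\in\OK^+$, put
\[
Z(\alpha):=\{\bx\in\hG\mid\nrd\bx=\alpha\},\qquad Z_0(\alpha):=Z(\alpha)\cap\cG.
\]
The map $Z_0(\alpha)/\cG^1\to Z(\alpha)/\hG^1$ is injective, so
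\begin{equation}\label{eq:upper}
r_\cG(\alpha)\leq\#\cG^1\cdot\#\bigl(Z(\alpha)/\hG^1\bigr),
\end{equation}
with equality if and only if $Z(\alpha)=Z_0(\alpha)\hG^1$. If $\alpha$ is coprime to $\discrd\cG$, the Hermite normal form shows that $\#(Z(\alpha)/\hG^1)\leq\sigma(\alpha)$.

\begin{prop}\label{prp:global}
Let $\cG$ be any order.
\begin{enumerate}
\item If $h^1(\cG)=1$, then equality holds in \eqref{eq:upper} for all $\alpha\in\OK^+$.
\item If $r_\cG$ is multiplicative, then $h^1(\cG)=1$.
\item If $r_\cG(\alpha)=\#\cG^1\cdot\sigma(\alpha)$ for one non-unit $\alpha\in\OK^+$ coprime to $\discrd\cG$, then $h^1(\cG)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Choose $\ba\in\cA$ of norm $\alpha$. For $\bx\in Z(\alpha)$ we have $\ba^{-1}\bx\in\hA^1=\cA^1\hG^1$. So $\bx\hG^1$ meets $\cA\cap\hG=\cG$.

(ii) Let $\bg\in\hA^1$. Choose a positive integer $a$ with $a\bg\in\hG$, and a prime $\mathfrak l\nmid a\D$ of $K$. By strong approximation, there is $\ba\in\cA^1$ with $\ba\in\bg_\p\cG_\p^1$ for all $\p\neq\mathfrak l$. If $b$ is a large power of the rational prime below $\mathfrak l$, then $ab\ba\in Z_0(a^2b^2)$.

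Consider the multiplication map $Z_0(a^2)\times Z_0(b^2)\to Z_0(a^2b^2)$. If $\by\bz=\by'\bz'$, then $\by^{-1}\by'=\bz\bz'^{-1}$ lies in $\cG_\p^1$ both for $\p\nmid a$ and for $\p\nmid b$, hence in $\cG^1$. So every non-empty fibre has $r_\cG(1)$ elements, and multiplicativity forces the map to be surjective.

Write $ab\ba=\by\bz$ accordingly. For $\p\mid a$ we have $\bz/b\in\cG_\p^1$, and so $\by/a\in\bg_\p\cG_\p^1$. For $\p\nmid a$, both $\by/a$ and $\bg_\p$ lie in $\cG_\p^1$. Therefore $\bg\in(\by/a)\hG^1\subseteq\cA^1\hG^1$.

(iii) The hypothesis gives $Z=Z_0\hG^1\neq\emptyset$, where $Z:=Z(\alpha)$ and $Z_0:=Z_0(\alpha)$. Since $\hG^1Z=Z$, the product sets satisfy $Z^{2s}=Z_0^{2s}\hG^1$. Hence $\alpha^{-s}Z^{2s}\subseteq\cA^1\hG^1$ for all $s\geq1$.

Fix $\p\mid\alpha$ and let $\bg\in\cA_\p^1\subset\hA^1$. For large $s$, the $\p$-component of $\alpha^s\bg$ is an integral matrix of determinant $\alpha^{2s}$. By the Smith normal form, it is a product of $2s$ integral matrices of determinant $\alpha$. Every other component is $\alpha^s=(\bx\overline\bx)^s$ with $\bx\in Z_0$. So $\alpha^s\bg\in Z^{2s}$. This shows that $\cA_\p^1\subseteq\cA^1\hG^1$, and strong approximation gives $\hA^1=\cA^1\hG^1$.
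\end{proof}

\subsection{Local factors}

For a local order $G$, put
\[
G(s):=\{\bx\in G\mid v(\nrd\bx)=s\},\qquad\nu_G(s):=\#\bigl(G(s)/G^\times\bigr).
\]
By the standard involution, left cosets give the same number. If $\nrd(G^\times)=R^\times$, then $\nu_G(v(\alpha))$ is also the number of cosets of $G^1$ consisting of elements of $G$ of norm exactly $\alpha$. Write $\sigma_s:=1+q+\dots+q^s$ and $\sigma_{-1}:=0$. Counts of the following kind are known (cf.\ \cite{brz98}); we include the short proof.

\begin{prop}\label{prp:factors}
We have $\nu_G(s)=\sigma_s$ for $G=\Mat_2(R)$, and $\nu_G(s)=1$ for the maximal order of the division algebra. For $n\geq1$, the values of $\nu_G(s)$ are as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
G&s<n&s\geq n\\\hline
E_n&(s+1)q^s&nq^s+\psi_n\sigma_{s-n}\\
B_n(\bp)\text{ in the division algebra}&q^s&\psi_n\\
B_n(\bp)\text{ in }\Mat_2(F)&q^s&2q^s-\psi_n
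\end{array}
\]
In particular, all these numbers are positive, and they equal $1$ for $s=0$.
\end{prop}
\begin{proof}
The set $E_0(s)$ is the disjoint union of the cosets $E_0^\times\bx$, where $\bx=\smat{\pi^r&b\\0&\pi^{s-r}}$ with $0\leq r\leq s$ and $b$ taken modulo $\pi^{s-r}$. This gives $\sigma_s$. For a unit $\bu$, we have $\bu\bx\in E_n$ if and only if $\bu\in E_{\max(n-r,0)}$. So $E_0^\times\bx$ contributes $q^r$ cosets of $E_n^\times$ if $r<n$, and $\psi_n$ cosets if $r\geq n$. Summing over $r$ and $b$ gives the first row. For the maximal order $M$ of the division algebra, $M(s)=\bp^sM^\times$.

Let $G=B_n(\bp)$. An element of $G\setminus\bp^nM$ has the form $\bp^s(\by+\bp^{n-s}\bz)$ with $s<n$, $\by\in R[\bp]^\times$ and $\bz\in M$. For $s<n$ we thus have $G(s)=\bp^sB_{n-s}(\bp)^\times$, which consists of $q^s$ cosets by \eqref{eq:unitindex}. For $s\geq n$ we have $G(s)=\bp^nM(s-n)$, so $\nu_G(s)=[M^\times:G^\times]\,\nu_M(s-n)$. In the division algebra this is $\psi_n$. In $\Mat_2(F)$ it is
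\[
q^{n-1}(q-1)\bigl(q^{s-n}+(q+1)\sigma_{s-n-1}\bigr)=2q^s-\psi_n.\qedhere
\]
\end{proof}

\subsection{G\"otzky suborders}

The last row of Proposition~\ref{prp:factors} never occurs in a perceptive suborder of a maximal order. It does occur for the sum of four squares over $\Q(\sqrt5)$, which suggests the following name.

\begin{defn}
Let $\cH$ be maximal. Let $\cG\subset\cH$ be such that $\Gamma(\cH)$ is transitive on $\hH^\times/\hG^\times$, and such that at each prime dividing the index, $\cG_\p$ is of type (a) or (b) of Proposition~\ref{prp:local}, or equals $B_n(\bp)$ with $n\geq1$ and $M=E_1\subset\Mat_2(R)=\cH_\p$. If the last possibility occurs at least once, we call $\cG$ a \emph{G\"otzky suborder} of $\cH$.
\end{defn}

\begin{thm}\label{thm:structure}
For an order $\cG$, the following are equivalent:
\begin{enumerate}
\item $\cG$ is a Jacobi order;
\item the norm form of $\cG$ is universal and $h^1(\cG)=1$;
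\item $\cG$ is a perceptive or a G\"otzky suborder of a maximal order $\cH$ with $h^1(\cH)=1$.
\end{enumerate}
In this case, for all $\alpha\in\OK^+$,
\begin{equation}\label{eq:formula}
r_\cG(\alpha)=\#\cG^1\cdot\prod_\p\nu_{\cG_\p}(v_\p(\alpha)).
\end{equation}
\end{thm}
\begin{proof}
Proposition~\ref{prp:global}(ii) shows that (i) implies (ii).

Assume (ii). At each prime, $\nrd(\cG_\p)$ is compact and contains $\OK^+$, so it is all of $R$. Hence $\nrd(\hG^\times)=\hO^\times$, and Lemma~\ref{lem:primenorm} applies at every prime. We may therefore choose a maximal order $\cH\supseteq\cG$, prime by prime, so that each local pair is trivial or is one of the three in the definition. Clearly $h^1(\cH)=1$. From $\hH^1\subseteq\cA^1\hG^1$ we get $\hH^1=\cH^1\hG^1$, and so $\hH^\times=\hH^1\hG^\times=\cH^1\hG^\times$. In view of Lemma~\ref{lem:localglobal}, this gives (iii).

Assume (iii). Then $\hH^\times=\cH^1\hG^\times$. This implies $\nrd(\hG^\times)=\hO^\times$ and $\hH^1=\cH^1\hG^1$, so $h^1(\cG)=1$. Now Proposition~\ref{prp:global}(i) gives \eqref{eq:formula}. By Proposition~\ref{prp:factors}, the right-hand side is positive and multiplicative, which is (i).
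\end{proof}

\begin{prop}\label{prp:gotzky}
The G\"otzky suborders of a maximal order $\cH$ are obtained as follows. Take a perceptive suborder $\cE$ of index $\n$ and a prime $\q$ of the kind $\q$ dividing $\n$ exactly once, and replace $M=\cE_\q$ by $B_n(\bp)$, in one of these cases:
\begin{enumerate}
\item $n=1$, and either $q=2$, or $\Gamma=A_5$ and $\n=\q_4$;
\item $n=2$, $\n=\q_2$, and either $\Gamma$ is dihedral with $e\geq2$, or $\Gamma=A_4$ with $e=2$, or $\Gamma=S_4$;
\item $n=2$, $\n=\q_4$, $\Gamma=A_5$ and $e\geq2$;
\item $n=3$, $\n=\q_2$, $\Gamma=S_4$, $e=2$, and $B_3(\bp)$ contains no element of $\cH^1$ of order $8$.
\end{enumerate}
In cases \textup{(i)}, \textup{(ii)} and \textup{(iv)}, each $\cE$ gives exactly one order.
\end{prop}
\begin{proof}
Let $\cG$ be a G\"otzky suborder. Transitivity gives $\nrd(\hG^\times)=\hO^\times$, while the norms of units of $B_n(\bp)$ are squares modulo $\pi$. So the primes of the last type in the definition are dyadic. Replacing $B_n(\bp)$ by $M$ at those primes, we get a perceptive suborder $\cE$, of index $\n$, say. No index in Table~\ref{tab:perceptive} has two dyadic prime factors, so there is only one such prime $\q$. By \eqref{eq:unitindex}, transitivity for $\cG$ amounts to
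\[
[\cE^1:\cG^1]=(q-1)q^{n-1}.
\]
If this holds for some $n$, it holds for all smaller $n\geq1$.

By Table~\ref{tab:perceptive}, $\cE^1$ is a $2$-group unless $(\Gamma,\n)=(A_5,\q_4)$. Outside that case we thus have $q=2$, and $n=1$ is always possible. If moreover $\n\neq\q$, then $\cE^1=\{\pm1\}$, so only $n=1$ is possible. From now on let $\n=\q$.

Put $G_r:=B_r(\bp)$ and $P:=\bp M$, so that $P^2=\pi M$ and $\pi^2H\subseteq P^3$. Write the elements of $M$ as $\smat{a&b\\\pi c&a'}$. Then $G_1$ is defined by $a\equiv a'\pmod\pi$. The order $G_2$ is defined by the further condition $c\equiv\lambda b\pmod\pi$, where $\lambda\in k^\times$ depends on $\bp$. So $G_1$ is unique, and so is $G_2$ when $q=2$. If $\bu\in M$ has depth $0$ and $\bu^2=-1$, then $a'=-a\equiv1$, the entry $b$ is a unit, and $\pi bc=-1-a^2\equiv-2\pmod{\pi^2}$. Consequently
\begin{equation}\label{eq:involution}
\bu\notin G_2\quad\text{if }e\geq2,\qquad\qquad bc\equiv1\pmod\pi\quad\text{if }e=1\text{ and }\pi=2.
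\end{equation}

\emph{The group $A_5$.} Here $\Gamma=\SL_2(k)$, and $\cE^1/\{\pm1\}$ is its triangular subgroup of order $12$. So $n\leq2$. The order $G_1$ cuts out the unipotent subgroup, which has index $3$, so $n=1$ is possible. For $n=2$, the three involutions of this subgroup must lie outside $G_2$. By \eqref{eq:involution}, they do if $e\geq2$. If $e=1$, then $c/b\equiv b^{-2}$ runs through all of $k^\times$, so one of them lies in $G_2$.

\emph{Cyclic and dihedral groups.} By \eqref{eq:deep} we have $C''\subseteq G_3$. In the cyclic case $\cE^1=C''$, so $n=1$. In the dihedral case $C''$ has index $2$ in $\cE^1$, so $n\leq2$. The elements of $\cE^1\setminus C''$ have depth $0$ and square $-1$. By \eqref{eq:involution}, $n=2$ is possible exactly when $e\geq2$.

\emph{The groups $A_4$ and $S_4$.} Here $e$ is even by \eqref{eq:ijk}, and $\cE^1$ is a Sylow $2$-subgroup of $U$. For $S_4$ it contains a square root of $-1$ of depth $0$, so $n=2$ is possible by \eqref{eq:involution}. If $e\geq4$, then $Q_8\subseteq R+\pi^2H\subseteq G_3$. This excludes $n=2$ for $A_4$ and $n=3$ for $S_4$.

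Let $e=2$. The elements $(1+\bi)/\pi$, $(1+\bj)/\pi$, $(1+\bk)/\pi$ are units of $H$ of depth $0$, with trace divisible by $\pi$, and they are conjugate under $\bw$. So they act on $X_1$ as the three transpositions, and exactly one of them lies in $M$. Say it is $\by:=(1+\bi)/\pi$. Then $\by\in M^\times=1+P$, so $\bi=\pi\by-1\in R+P^3\subseteq G_3$. On the other hand, $\bj$ has $b\equiv0$ and $c\not\equiv0$, so $\bj\notin G_2$. For $A_4$, this shows that $n=2$ is possible and $n=3$ is not.

For $S_4$, take $\pi=\sqrt2$, so that $\by\in\cE^1$ has order $8$. The element $1-\by\in P$ has norm $2-\sqrt2$, so it generates $P$. By the uniqueness of $G_2$, we get $\cE^1\cap G_2=\langle\by\rangle$. Hence $n=3$ is possible if and only if $\by\notin G_3$. Modulo $P^3$ there are four generators of $P$, and each $G_3$ contains two of them. So there are two orders $G_3$, and exactly one of them avoids $\by$. Finally, $\bi=\pi\by-1\in R+\pi G_2\subseteq G_4$, which excludes $n=4$.
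\end{proof}

\begin{example}
The order $\Z\oplus\Z\bi\oplus\Z\bj\oplus\Z\bk$ in $\quat{-1,-3}\Q$ is a G\"otzky suborder with $\Gamma=D_3$, $q=2$ and $n=1$. For a positive integer $\alpha$ of $2$-adic valuation $s\geq1$, formula \eqref{eq:formula} gives Liouville's count
\[
4(2^{s+1}-3)\sum_{\delta\mid\alpha,\ \gcd(\delta,6)=1}\delta
\]
of the solutions of $t^2+x^2+3y^2+3z^2=\alpha$. The case $\Gamma=A_5$, $q=4$, $n=1$ over $\Q(\sqrt5)$ has the dyadic factor $2\cdot4^s-5$ and is G\"otzky's theorem.
\end{example}

\section{Enumerating Jacobi orders}\label{sec:list}

In this section we find the maximal orders with $h^1=1$ and apply the preceding results to them.

\subsection{Maximal orders}

In Tables~\ref{tab:one} and~\ref{tab:two}, fields are labelled by their discriminants $\Delta$. Those of degree at least $3$ are the following.
\begin{itemize}
\item $\Delta=49$, $81$, $1125$, $2000$, $2304$: the maximal real subfields of $\Q(\zeta_N)$ for $N=7$, $9$, $15$, $20$, $24$.
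\item $\Delta=169$: the cubic subfield of $\Q(\zeta_{13})$.
\item $\Delta=148$, $229$, $316$, $321$: the fields defined by $x^3-x^2-3x+1$, $x^3-4x-1$, $x^3-x^2-4x+2$, $x^3-x^2-4x+1$.
\item $\Delta=725$, $4352$, $4752$, $10512$: the fields generated by the square roots of $7+2\sqrt5$, $5+2\sqrt2$, $9+4\sqrt3$, $11+4\sqrt3$.
\item $\Delta=3600$: the field $\Q(\sqrt3,\sqrt5)$.
\item $\Delta=1957$, $2777$, $24217$: the fields defined by $x^4-4x^2-x+1$, $x^4-x^3-4x^2+x+2$, $x^5-5x^3-x^2+3x+1$.
\end{itemize}
We quote without derivation three standard invariants of these fields: the value $\zeta_K(-1)$, the decomposition of small primes, and the narrow class group. The narrow class group is trivial in Table~\ref{tab:one}. In Table~\ref{tab:two} it has order $2$, except for $\Delta=60$ and $\Delta=10512$, where it is $(\Z/2\Z)^2$.

In the tables, a prefix $2\tx$ or $3\tx$ gives the number of ideals of the indicated shape. The last two columns count, up to isomorphism, the perceptive suborders (P), including the maximal orders themselves, and the G\"otzky suborders (G).

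\begin{table}[p]
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|c|l|l|>{\raggedright\arraybackslash}p{4.9cm}|r|r}
$\Delta$&$|\zeta_K(-1)|$&$\D$&$\Gamma$&indices $\n\neq\OK$&P&G\\\hline
1&$1/12$&$\p_2$&$A_4$&$\p_2$, $\p_2^2$, $\p_2^3$, $\q_3$, $\q_3^2$, $\q_5$, $\q_{11}$, $\p_2\q_3$&9&\\
&&$\p_3$&$D_3$&$\q_2$, $\q_2^2$&3&1\\
&&$\p_5$&$C_3$&$\q_2$&2&1\\
&&$\p_7$; $\p_{13}$&$C_2$; $C_1$&&2&\\\hline
5&$1/30$&$1$&$A_5$&$\q_4$, $\q_4^2$, $\q_5$, $\q_5^2$, $\q_9$, $2\tx\q_{11}$, $2\tx\q_{19}$, $2\tx\q_{29}$, $2\tx\q_{59}$, $\q_4\q_5$, $2\tx\q_4\q_{11}$&17&1\\
&&$\p_4\p_5$&$C_5$&$\p_4$&2&\\
&&$2\tx\p_4\p_{11}$&$C_2$&&2&\\\hline
8&$1/12$&$1$&$S_4$&$\q_2$, $\q_2^2$, $\q_2^3$, $\q_2^4$, $2\tx\q_7$, $2\tx\q_{23}$, $2\tx\q_2\q_7$&11&5\\
&&$\p_2\p_9$&$C_3$&$\p_2$&2&\\
&&$2\tx\p_2\p_7$; $\p_2\p_{25}$&$C_4$; $C_1$&&3&\\\hline
13&$1/6$&$1$&$A_4$&$2\tx\q_3$, $2\tx\q_3^2$&5&\\
&&$2\tx\p_3\p_4$&$C_2$&&2&\\\hline
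17&$1/3$&$1$&$D_3$&$2\tx\q_2$, $2\tx\q_2^2$&5&2\\\hline
49&$1/21$&$\p_7$; $\p_8$&$D_7$; $A_4$&&2&\\
&&$3\tx\p_{13}$; $3\tx\p_{29}$&$C_7$; $C_3$&&6&\\
&&$3\tx\p_{43}$&$C_2$&&3&\\\hline
81&$1/9$&$\p_3$&$D_9$&$\q_8$&2&\\
&&$3\tx\p_{19}$; $3\tx\p_{37}$&$C_2$; $C_1$&&6&\\\hline
148&$1/3$&$\p_2$&$A_4$&$\p_2$, $\q_5$&3&\\
&&$\p_5$&$C_3$&$\q_2$&2&1\\
&&$\p_{13}$&$C_1$&&1&\\\hline
169&$1/3$&$3\tx\p_5$; $\p_{13}$&$C_3$; $C_1$&&4&\\\hline
316&$4/3$&$\p_2$ with $e=2$&$C_3$&$\p_2$, $\q_2$&3&1\\\hline
321&$1$&$\p_3$ with $e=2$&$C_2$&&1&\\\hline
725&$2/15$&$1$&$A_5$&$2\tx\q_{11}$, $2\tx\q_{19}$, $\q_{29}$&6&\\\hline
1957&$2/3$&$1$&$A_4$&$\q_3$, $\q_3^2$&3&\\\hline
2777&$4/3$&$1$&$D_3$&$\q_2$, $\q_2^2$&3&1\\\hline
24217&$4/3$&$\p_5$&$C_3$&&1&\\\hline
\multicolumn{5}{r|}{total}&111&13
\end{tabular}
\medskip
\caption{Jacobi orders over fields of narrow class number $1$.}\label{tab:one}
\end{table}

\begin{table}[ht]
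\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|c|l|l|l|r|r}
$\Delta$&$|\zeta_K(-1)|$&$\D$&$\Gamma$&indices $\n\neq\OK$&P&G\\\hline
12&$1/6$&$1$&$A_4$ and $D_6$&both: $\q_2$, $\q_3$, $2\tx\q_{11}$, $\q_2\q_3$&9&3\\
&&&(two orders)&$A_4$ only: $\q_2^2$; \ $D_6$ only: $\q_3^2$&&\\
&&$\p_2\p_3$&$C_6$&$\p_2$&2&\\
&&$2\tx\p_2\p_{13}$&$C_1$&&2&\\\hline
21&$1/3$&$1$&$D_3$&&1&\\\hline
24&$1/2$&$1$&$D_2$&$\q_3$&2&\\
&&$\p_2\p_3$&$C_2$&&1&\\\hline
28&$2/3$&$1$&$C_3$&$\q_2$&2&1\\\hline
33&$1$&$1$&$C_2$&&1&\\\hline
60&$2$&$1$&$C_1$&&1&\\\hline
229&$2/3$&$\p_4$&$C_2$&&1&\\\hline
1125&$4/15$&$1$&$D_{15}$&&1&\\\hline
2000&$2/3$&$1$&$A_4$&$\q_5$&2&\\
&&$\p_4\p_5$&$C_1$&&1&\\\hline
2304&$1$&$1$; $\p_2\p_9$&$D_4$; $C_1$&&2&\\\hline
3600&$8/5$&$1$&$C_5$&$\q_4$&2&\\\hline
4352&$8/3$&$1$&$C_3$&$\q_2$&2&1\\\hline
4752&$8/3$&$1$&$C_3$&&1&\\\hline
10512&$8$&$1$&$C_1$ (two orders)&&2&\\\hline
\multicolumn{5}{r|}{total}&35&5
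\end{tabular}
\medskip
\caption{Jacobi orders over fields of larger narrow class number.}\label{tab:two}
\end{table}

\begin{prop}\label{prp:maximal}
There are $71$ maximal orders with $h^1=1$ up to isomorphism. Their algebras and groups are those of Tables~\ref{tab:one} and~\ref{tab:two}. Each listed algebra contains one of them, except that the algebras with $\D=\OK$ and $\Delta=12$ or $\Delta=10512$ contain two.
\end{prop}
\begin{proof}
For each entry, the listed group has order $w$. By \eqref{eq:mass}, we must find the spinor genera containing an order with $\#\Gamma\leq w$. Call a rational prime $\ell$ \emph{unwanted} if $\zeta_{2\ell}+\zeta_{2\ell}^{-1}\in K$ but $\ell\nmid w$. We use the description of the possible groups from Subsection~\ref{sub:groups}. Recall also that $\quat{-1,-1}K$ and $\quat{-1,-3}K$ ramify at the primes of odd local degree above $2$ and above $3$ respectively.

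\emph{Entries with $\D\neq\OK$ and a cyclic group.} For each unwanted $\ell$, some prime dividing $\D$ splits in $K(\zeta_{2\ell})$. So $\ell\nmid\#\Gamma$ for all orders in $\cA$. Moreover, $\cA$ is not $\quat{-1,-1}K$, and in the entry with $w=6$ it is not $\quat{-1,-3}K$. So $\Gamma$ is always cyclic, and the traces available in $K$ give $\#\Gamma\leq w$. In these entries $\Sigma$ is trivial, because in Table~\ref{tab:two} the dyadic prime dividing $\D$ generates $\Cl^+K$. We obtain one order for each algebra.

\emph{Entries with a non-cyclic group and $\Delta\neq24$, $2000$, $2304$.} The double cover of the listed group spans the listed algebra. It is a maximal finite subgroup of $\cA^1$, because $K$ lacks the traces needed for a larger one. So any maximal order containing it has $h^1=1$. Only for $\Delta=12$, $21$ and $1125$ is there a second spinor genus. For $\Delta=12$, the groups $A_4$ and $D_6$ account for both spinor genera. For $\Delta=21$ and $\Delta=1125$, the algebra is $\quat{-1,-1}K$ and has an order with $\Gamma=A_4$ and $\Gamma=A_5$ respectively. These groups are larger than $w$, so the second spinor genus has $h^1>1$.

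\emph{The remaining entries.} These have $\D=\OK$, and their unwanted primes are as follows:
\[
\begin{array}{c|cccccccccc}
\Delta&24&28&33&60&2000&2304&3600&4352&4752&10512\\\hline
\ell&3&2&3&2,3&5&3&2,3&2&2&2,3
\end{array}
\]
We check that Lemma~\ref{lem:selective} applies to each of them.
\begin{itemize}
\item For $\Delta=24$, $28$, $33$, $2000$, $2304$, the field $L$ is also generated by $\sqrt{-2}$, $\sqrt{-7}$, $\sqrt{-11}$, $\sqrt{-1}$, $\sqrt{-2}$ respectively. For $\Delta=60$ it is generated by $\sqrt{-15}$ if $\ell=2$ and by $\sqrt{-5}$ if $\ell=3$. In each case this square root lies in $\Q_\ell$.
\item For $\Delta=3600$, $4752$, $10512$ we have $L=K(\sqrt{-1})=K(\sqrt{-3})$, and the primes above the unwanted $\ell$ have norm $\ell^2$. So they split.
\item For $\Delta=4352$, the element $-(5+2\sqrt2)=(1+\sqrt2)^2\bigl(1+4(\sqrt2-2)\bigr)$ is a square in $\Q_2(\sqrt2)$. So the dyadic prime splits in $K(\sqrt{-1})$.
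\end{itemize}
A spinor genus containing an order with $\ell\mid\#\Gamma$ for an unwanted $\ell$ has $h^1>1$. In any other spinor genus, the listed group is the largest one possible, so $h^1=1$. (For $\Delta=33$, the group $D_2$ is excluded because $\quat{-1,-1}K$ has finite ramification.)

When there is one unwanted prime, the lemma excludes one of the two spinor genera. For $\Delta=60$, the two primes give different fields $L$, so exactly one of the four spinor genera remains. For $\Delta=3600$ and $\Delta=10512$ they give the same field. They also give the same coset, since some order contains the Hurwitz units. So half of the spinor genera remain, that is, one and two respectively.

\emph{Completeness.} By Lemma~\ref{lem:h1}, the $49$ maximal orders of Table~\ref{tab:one} have class number $1$. By the same lemma and Theorem~\ref{thm:known}(i), there are no others over fields with $\#\Cl^+K=1$. The two tables contain $29$ fields, so by Theorem~\ref{thm:known}(ii) no other field occurs.

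Over the fields of Table~\ref{tab:two}, the number $w$ must be an integer, and the number of primes dividing $\D$ has the parity of $d$. Apart from the listed algebras, this leaves only the following:
\[
\begin{array}{c|cccccc}
\Delta&21&24&33&33&229&229\\
\D&\p_3\p_4&\p_2\p_5&\p_2\p_2'&\p_2\p_3&\p_2&\p_7\\
w&1&1&2&1&6&1\\\hline
\text{a subgroup of }\cA^1/\{\pm1\}&C_2&C_3&A_4&C_2&A_4&C_2
\end{array}
\]
Each of these has trivial $\Sigma$ and a maximal order with $\#\Gamma>w$, so none contributes. The tables contain $69$ algebras, in agreement with Theorem~\ref{thm:known}(ii).
\end{proof}

\subsection{Suborders}

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{thm:structure}, the Jacobi orders are the perceptive and the G\"otzky suborders of the $71$ orders of Proposition~\ref{prp:maximal}. The indices of the perceptive ones are read off from Table~\ref{tab:perceptive} and are listed in Tables~\ref{tab:one} and~\ref{tab:two}.

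The G\"otzky suborders are read off from Proposition~\ref{prp:gotzky}. Case (i) gives one for each listed index that is exactly divisible by $\q_2$, and one for $\n=\q_4$ with $\Delta=5$. Case (ii) applies for $\Delta=8$ and $\Delta=12$, case (iv) applies for $\Delta=8$, and case (iii) does not arise.

Within a given maximal order, each of these possibilities is one conjugacy class, by Theorem~\ref{thm:perceptive} and Proposition~\ref{prp:gotzky}. Different possibilities have non-isomorphic completions at some prime. So an order can only be counted twice in an algebra with two maximal orders on our list. For $\Delta=10512$ there are no proper suborders to consider.

Let $\Delta=12$ and $\D=\OK$. The primes of norm $2$, $3$ and $11$ are non-trivial in $\Sigma$. Hence a perceptive suborder with one of the five squarefree indices lies in maximal orders of both spinor genera. It has $h^1=1$, so it is perceptive in both of them, as in the proof of Theorem~\ref{thm:structure}. These five orders, and the three G\"otzky suborders derived from them, are therefore counted once. With the two maximal orders and the indices $\q_2^2$ and $\q_3^2$, this algebra has $9$ perceptive suborders and $3$ G\"otzky suborders.

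Adding up, we obtain $111+35=146$ perceptive suborders and $13+5=18$ G\"otzky suborders. By Proposition~\ref{prp:local}, the latter are not perceptive in any maximal order. The formula for $r_\cG$ is \eqref{eq:formula}. Finally, any other order with a universal norm form has $h^1>1$ by Theorem~\ref{thm:structure}. The strict inequality then follows from \eqref{eq:upper} and Proposition~\ref{prp:global}(iii).
\end{proof}

Column P of Table~\ref{tab:one} recovers the $111$ orders of \cite{dolezalek} without a search. It also reproduces their distribution into kinds: $49$ maximal, $36$ of the kind $\q$, $5$ of the kind $\p$, $5$ of the kind $\q\q'$, $11$ of the kind $\q^2$, and five further orders.

\begin{cor}
Exactly $124$ of the $154$ definite quaternion orders of class number $1$ have a universal norm form.
\end{cor}
\begin{proof}
Class number $1$ forces $\#\Cl^+K=1$, and universality forces $\nrd(\hG^\times)=\hO^\times$. By Lemma~\ref{lem:h1} and Theorem~\ref{thm:structure}, the orders in question are those of Table~\ref{tab:one}.
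\end{proof}

\begin{example}
Over $\Q(\sqrt3)$, the order of Example~\ref{ex:infinite} with $p=3$ shows that
\[
t^2+\sqrt3\,tx+x^2+y^2+\sqrt3\,yz+z^2=\alpha
\]
has exactly $24\sigma(\alpha)$ solutions for every $\alpha\in\OK^+$. Over $\Q(\sqrt{15})$, whose ring of integers is not even a principal ideal domain, there is a maximal order with $r_\cH(\alpha)=2\sigma(\alpha)$ for every $\alpha\in\OK^+$.
\end{example}

We end by noting that multiplicativity cannot be dropped from Theorem~A. Ramanujan's universal form $t^2+2x^2+3y^2+6z^2$ is the norm form of an order, but it represents $5$ only four times, whereas $2\sigma(5)=12$. We have not classified the universal orders of this sort. By the last part of Theorem~A, none of them attains Jacobi's value at any non-unit coprime to its discriminant.

\end{document}
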